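\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\dminus}{\mathbin{\dot{-}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Metric lattices with modular complements]{Metric lattices with modular complements: continuous geometries and measured groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible, atomless, complete metric lattices in which every element has a modular complement. Such a lattice is either a continuous geometry in the sense of von Neumann or, if it is separable, the partition lattice of a unique ergodic measure preserving groupoid. As applications we axiomatize continuous partition lattices by finitely many sentences, classify the separable ones by orbit equivalence, and show that some of them embed into no pseudofinite partition lattice.
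\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's theory of continuous geometries \cite{vN} has two halves. One is a construction, which completes an inductive limit of projective geometries to a lattice whose dimensions fill the unit interval. The other is a short list of axioms, together with a coordinatization theorem identifying all of their models. The construction has since been carried over to non-modular lattices. Bj\"orner \cite{Bj} applied it to partition lattices, Bj\"orner and Lov\'asz \cite{BL} to pseudomodular lattices, and Haiman \cite{Ha} realized Bj\"orner's limit by measurable partitions. Lov\'asz's matroid of a graphing \cite{Lo} is a recent relative of these objects. To our knowledge the second half of the theory has had no counterpart outside the modular case. The purpose of this paper is to supply one.

Our starting point is the work of Contreras-Mantilla and Sinclair \cite{CS}, who place metric lattices within continuous model theory and study the \emph{pseudofinite partition lattices}, the models of the common theory $T_{FPL}$ of the finite partition lattices. They find three features of the infinite models. The modular elements form a Boolean algebra, every element has a modular complement or \emph{selector}, and every element can be recovered from its selectors. They ask whether these features characterize the class, and whether selectors can support a general limit theory of matroids. We determine what such a theory describes. The existence of selectors alone turns out to force the whole structure.

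\begin{thm*}
Let $L$ be an irreducible, atomless, complete metric lattice in which every element has a modular complement. Then either $L$ is a continuous geometry or its modular elements form a Boolean algebra. The separable lattices of the second kind are exactly the partition lattices $Q(\cG)$ of ergodic discrete measure preserving groupoids $\cG$ on an atomless probability space, and $Q(\cG)$ determines $\cG$ up to isomorphism.
\end{thm*}

Thus, if ``modular and complemented'' in von Neumann's axioms is weakened to ``having modular complements,'' exactly one new family of metric lattices appears, and its coordinates come from ergodic theory. Finite partition lattices were characterized through their modular elements by Sachs \cite{Sa}. The closest earlier result is the discrete theorem of Kahn and Kung \cite{KK}: a connected finite geometric lattice of rank at least four, each point of which is missed by a modular hyperplane, is a Dowling lattice \cite{Do} or a projective geometry with some points deleted. The lattices $Q(\cG)$ are continuous analogs of Dowling lattices. In our setting there are no points or hyperplanes from which to build coordinates, and the deletions disappear from the conclusion.

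After collecting the basic properties of modular elements in Section \ref{sec:prelim}, we prove the dichotomy in Section \ref{sec:dichotomy}. The main difficulty is that a join of modular elements is not known in advance to be modular. We first establish a comparison theorem without this property. We then show that if the modular elements are not Boolean, some interval is modular, and that modularity spreads from this interval to the whole lattice (Theorem \ref{thm:dichotomy}).

Section \ref{sec:groupoids} constructs the lattices $Q(\cG)$, and Section \ref{sec:coordinates} proves the coordinatization theorem (Theorem \ref{thm:coordinates}). Elements of $Q(\cG)$ are determined by their selectors exactly when $\cG$ is an equivalence relation. In that case isomorphism of lattices is orbit equivalence, and Bj\"orner's lattice corresponds to the amenable relation (Corollary \ref{cor:OE}).

In Section \ref{sec:model} we return to model theory. The lattices in the theorem form a finitely axiomatizable class, and so do the \emph{continuous partition lattices} among them (Theorem \ref{thm:axioms}). The latter include all infinite pseudofinite partition lattices, much as the II$_1$ factors include the ultraproducts of matrix algebras. Using the recent disproof of the Aldous--Lyons conjecture \cite{BCLV,BCV}, we show that the analog of the Connes embedding problem has a negative answer (Theorem \ref{thm:embedding}). So the three features above do not even imply the universal part of $T_{FPL}$.

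\section{Metric Lattices with Selectors}\label{sec:prelim}

As in \cite{CS}, we write $x+y$ for the join and $xy$ for the meet. A \emph{metric lattice} is a bounded lattice $L$ with a strictly increasing rank function satisfying $|0|=0$, $|1|=1$, and $|x+y|+|xy|\le |x|+|y|$. We always use the metric
\[d(x,y):=2|x+y|-|x|-|y|.\]
It is called $d'$ in \cite{CS}, and every other metric allowed there is within a factor of two of it. Throughout, $L$ is complete in this metric. Isomorphisms of lattices or intervals are required to preserve differences of ranks, and we regard a nontrivial interval as a metric lattice by rescaling. We call $L$ \emph{irreducible} if it is not a direct product of two nontrivial lattices. Put
\[h(x\mid m):=|x+m|-|m|,\qquad \kappa(x,y\mid m):=h(x\mid m)-h(x\mid m+y),\]
and $\kappa(x,y):=\kappa(x,y\mid 0)=|x|+|y|-|x+y|$. The quantity $\kappa(x,y\mid m)$ is non-negative and symmetric in $x,y$, and $\kappa(x,y)\ge |xy|$.

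\begin{defn}
A pair $(x,y)$ is \emph{modular} if $\kappa(x,y)=|xy|$. An element is \emph{modular} if it forms a modular pair with every element, and an interval is \emph{modular} if all pairs in it are. We write $M=M(L)$ for the set of modular elements. A \emph{selector} for $x$ is a modular complement of $x$, and $L$ \emph{has selectors} if every element has one.
\end{defn}

These notions are called ``metrically modular'' in \cite{CS}. We use three facts from \cite[Section 3]{CS}. The join is $1$-Lipschitz in each variable. Every monotone net converges to its supremum or infimum. Finally, $(x,y)$ is a modular pair if and only if the formula
\[\varphi(x,y):=\inf_z\max\{\kappa(x,y)\dminus |z|,\ h(z\mid x),\ h(z\mid y)\}\]
vanishes. Thus $M$ is the zero set of $\psi(x):=\sup_y\varphi(x,y)$, and in particular is closed.

\begin{lem}\label{lem:basic}
Let $a$ be modular and $m\in L$.
\begin{enumerate}
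\item The map $u\mapsto u+m$ is an isomorphism $[am,a]\to[m,a+m]$ with inverse $v\mapsto va$. In particular $(u+m)a=u+am$ and $h(u\mid m)=h(u\mid am)$ for all $u\le a$.
\item $am$ is modular in $[0,m]$, and $a+m$ is modular in $[m,1]$.
\item An element which is modular in $[0,a]$ is modular in $L$. Hence $M$ is closed under meets.
\item Let $a'$ be modular with $aa'=0$, and let $z\le a+a'$. The \emph{projections} $z_1=(z+a')a$ and $z_2=(z+a)a'$ have ranks $|z|-|za'|$ and $|z|-|za|$, and $z\le z_1+z_2$. They are modular if $z$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $v\in[m,a+m]$, modularity of $a$ gives $|va|-|am|=|v|-|m|$. For $u\in[am,a]$, this and submodularity give
\[|u|-|am|\le |(u+m)a|-|am|=|u+m|-|m|\le |u|-|am|.\]
Comparing ranks, we get $(u+m)a=u$ and $va+m=v$.

(2) If $x\le m$, then $h(am\mid x)=h(am\mid ax)=|am|-|ax|$ by (1), so $(am,x)$ is modular. If $x\ge m$, then (1) gives
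\[|(a+m)x|=|m|+|ax|-|am|=|a+m|+|x|-|a+x|,\]
so $(a+m,x)$ is modular.

(3) If $b$ is modular in $[0,a]$, then $h(b\mid x)=h(b\mid ax)=|b|-|bx|$ for all $x\in L$. The second assertion now follows from (2).

(4) The ranks, and the identities $z_1+a'=z+a'$ and $z_2+a=z+a$, come from (1). The element $(z_1+a')(z_2+a)$ lies above both $z$ and $z_1+z_2$. By submodularity its rank is at most $|z_1|+|z_2|=|z_1+z_2|$, so it equals $z_1+z_2$. The last assertion follows from (1)--(3).
\end{proof}

\begin{lem}\label{lem:intervals}
Suppose that $L$ has selectors.
\begin{enumerate}
\item If $x\le y$ and $s$ is a selector for $x$, then $sy$ is a selector for $x$ in $[0,y]$, and $[x,y]\cong[0,sy]$. Thus every interval has selectors.
\item If $L$ is atomless, then the ranks in $[x,y]$ take every value between $|x|$ and $|y|$.
\item If $L$ is atomless and $t_1,\dots,t_k>0$ have sum $1$, then there are $c_1,\dots,c_k$ such that $\sum_{j\in T}c_j$ is modular of rank $\sum_{j\in T}t_j$ for every set $T$ of indices.
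\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate from Lemma \ref{lem:basic}. It shows that if $L$ is atomless, then no element covers another. Since monotone nets converge, the ranks along a maximal chain in $[x,y]$ then have no gaps, which gives (2).

For (3), choose inductively a selector $s_i$ for an element of rank $t_i$ below $s_1\cdots s_{i-1}$. By (1), $|s_1\cdots s_i|=1-t_1-\dots-t_i$. Taking the meet with $s_i$ lowers any rank by at most $t_i$, and the meet of all the $s_i$ is $0$. Hence $\prod_{i\notin T}s_i$ has rank exactly $\sum_{j\in T}t_j$. Put $c_j=\prod_{i\ne j}s_i$. We have $c_js_j=0$ and $c_l\le s_j$ for $l\ne j$, so ranks of joins of the $c_j$ add. Therefore $\sum_{j\in T}c_j=\prod_{i\notin T}s_i$, which is modular.
\end{proof}

\section{A Dichotomy for Irreducible Lattices}\label{sec:dichotomy}

In this section $L$ is assumed to have selectors.

\subsection{Comparison of modular elements}

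Suppose that $L=[0,a]\times[0,b]$ as a lattice. Then $a$ and $b$ are each other's only complements, so both are modular. It follows that $h(b\mid m)=|b|-|mb|=h(b\mid m+a)$, that is, $\kappa(a,b\mid m)=0$ for all $m$. The next lemma is a strong converse.

\begin{lem}\label{lem:irreducible}
If $L$ is irreducible, then for all non-zero $a,b$ there is $m$ with $\kappa(a,b\mid m)>0$. Consequently $[0,e]$ is irreducible for every modular $e$, and $[x,1]$ is irreducible for every $x$.
\end{lem}

\begin{proof}
Fix $b\ne0$. The set of $a$ such that $h(b\mid m+a)=h(b\mid m)$ for all $m$ is closed under joins and limits, so it has a largest element $c$. We must show that $c=0$. Let $s$ be a selector for $c$. As $h(b\mid s)=h(b\mid s+c)=0$, we have $b\le s$.

We claim that $ts=0$ implies $t\le c$. Given $m$, put $n=(m+c)s$. By Lemma \ref{lem:basic}(1) we have $n+c=m+c$ and $(n+t)s=n$, and therefore
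\begin{align*}
h(b\mid m+t)&=h(b\mid n+t+c)=h(b\mid n+t)=h(b\mid (n+t)s)\\
&=h(b\mid n)=h(b\mid n+c)=h(b\mid m).
\end{align*}
This proves the claim.

Applying it to a complement $t$ of $xs$ in $[0,x]$, we get $x=xs+xc$ for every $x$. So $(u,v)\mapsto u+v$ maps $[0,s]\times[0,c]$ onto $L$. If $u+v\le u'+v'$, then taking meets with $s$ gives $u\le u'$. Taking joins with $s$ gives $|v+v'|+|s|=|v'|+|s|$, so $v\le v'$. Hence $L=[0,s]\times[0,c]$, and since $s\neq0$ we conclude that $c=0$.

If $e$ is modular and $a,b\le e$, then $\kappa(a,b\mid m)=\kappa(a,b\mid me)$ by Lemma \ref{lem:basic}(1). So $[0,e]$ is irreducible by the remarks before the lemma. Finally, $[x,1]\cong[0,s]$ for a selector $s$ for $x$.
\end{proof}

We can now extend von Neumann's comparison theorem for continuous geometries.

\begin{lem}\label{lem:comparison}
Let $L$ be irreducible and let $a,b$ be modular with $|a|\le|b|$. Then $b$ has a complement $m$ with $ma=0$. In particular $[0,a]\cong[0,u]$ for some $u\le b$, and if $|a|=|b|$, then $a$ and $b$ have a common complement.
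\end{lem}

\begin{proof}
The functions $m\mapsto|ma|$ and $m\mapsto|mb|$ are continuous, so by Zorn's lemma there is a maximal $m$ with $ma=mb=0$. The elements $a'=a+m$ and $b'=b+m$ are modular in $[m,1]$. Let $x\ge m$ and let $y$ be a complement of $xa'+xb'$ in $[m,x]$. Then $ya'=yb'=m$, so $ya=yb=0$ and $y=m$. Thus $x=xa'+xb'$ for all $x\ge m$, and in particular $a'+b'=1$.

Put $n=a'b'$. For $u\in[n,a']$ and $v\in[n,b']$ we have $(u+v)a'=u$ and $(u+v)b'=v$, so $[n,1]=[n,a']\times[n,b']$. By Lemma \ref{lem:irreducible} one of $a',b'$ equals $1$. Since $|a'|=|a|+|m|\le|b|+|m|=|b'|$, we have $b'=1$. The rest follows from $[0,a]\cong[m,a']\subseteq[m,1]\cong[0,b]$.
\end{proof}

\begin{remark}
Excluding atoms excludes only discrete examples. Suppose that $L$ is irreducible and has an atom $p$, and let $a$ be the least modular element above $p$. Every rank is the rank of a modular element, namely a selector for a selector. If some non-zero rank were smaller than $|p|$, Lemma \ref{lem:comparison} would give $u\le a$ with $0<|u|<|p|$. A selector $a'$ for $u$ in $[0,a]$ would then satisfy $|pa'|\ge|p|-|u|>0$, so $p\le a'<a$, which is impossible. Hence all atoms have the least non-zero rank. By Lemma \ref{lem:intervals}(1), $L$ is a geometric lattice of finite height with its normalized height function.
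\end{remark}

\subsection{Diamonds}

A \emph{diamond} is a triple of non-zero modular elements $p,q,r$ with $pq=qr=rp=0$ and $p+q=q+r=r+p$. The common join is not assumed to be modular.

\begin{lem}\label{lem:no-diamond}
If $L$ contains no diamond, then $M$ is a Boolean sublattice.
\end{lem}

\begin{proof}
Let $a,a',b\in M$, with $a'$ a complement of $a$. Let $r$ be a selector for $ba+ba'$ in $[0,b]$. Then $r$ is modular and $ra=ra'=0$. By Lemma \ref{lem:basic}(4) its projections $p\le a$ and $q\le a'$ are modular of rank $|r|$, and $r\le p+q$. Comparing ranks, we see that $p,q,r$ is a diamond unless $r=0$. Therefore
\begin{equation}\label{eq:commute}
b=ba+ba'.
\end{equation}

Now let $b'$ be a selector for $b$, and $e$ a selector for $a'b'$. Applying (\ref{eq:commute}) to the complementary pair $e,a'b'$ gives $a,b\le e$. Also $1=a+a'=a+a'b+a'b'$, so $|a+b|\ge1-|a'b'|=|e|$. Hence $a+b=e$ is modular, and $M$ is a complemented sublattice. For $c\in M$, two applications of (\ref{eq:commute}) give $ce=cea+cea'b+cea'b'\le ca+cb$, so $M$ is distributive.
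\end{proof}

\begin{lem}\label{lem:diamond}
If $p,q,r$ is a diamond, then the interval $[0,p]$ is modular.
\end{lem}

\begin{proof}
Let $x,y\le p$, and put $y'=(y+r)q$, so that $|y'|=|y|$ and $y'+r=y+r$. The element $w=(x+y')r$ has rank
\[|x|+|y|+|r|-|x+y+r|=\kappa(x,y).\]
By modularity of $r$, the elements $(y+y')r\le(p+y')r$ both have rank $|y|$, so they are equal. Hence $w\le y+y'\le y+q$. Since also $w\le x+q$, the projection $(w+q)p$ lies below both $x$ and $y$. Its rank is $|w|$ because $wq=0$. Thus $|xy|\ge\kappa(x,y)$.
\end{proof}

\subsection{Propagation of modularity}

We first show that modularity can be checked on small intervals.

\begin{lem}\label{lem:local}
Let $L$ be atomless, $e\in L$, and $\e>0$. If $[0,z]$ is modular for all $z\le e$ with $|z|\le\e$, then $[0,e]$ is modular.
\end{lem}

\begin{proof}
Put $\eta=\e/4$, and call $|y|-|x|$ the height of $[x,y]$. By Lemma \ref{lem:intervals}(1), all intervals in $[0,e]$ of height at most $4\eta$ are modular. Suppose that those of height at most $t\ge4\eta$ are modular, but that one of height at most $t+\eta$ contains a non-modular pair $(x,y)$. Passing to $[xy,x+y]$ and then to an isomorphic lower interval, we may assume that
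\begin{equation}\label{eq:bad}
xy=0,\qquad\kappa(x,y)>0,\qquad|x+y|\le t+\eta.
\end{equation}

We claim that $y$ can be replaced by some $y'\le y$ with $|y'|\le2\eta$. If $|y|>2\eta$, choose $p\le y$ of rank $\eta$. If $\kappa(x,p)>0$, take $y'=p$. Otherwise $|x+p|=|x|+\eta$, and since $[p,x+y]$ is modular, $|(x+p)y|=\eta+\kappa(x,y)$. Choose $y'$ with $p<y'\le(x+p)y$ and $|y'|\le2\eta$. Then $x+y'=x+p$, so $\kappa(x,y')=|y'|-\eta>0$, as claimed.

Shrinking $x$ in the same way, we obtain a pair satisfying (\ref{eq:bad}) whose join has rank at most $4\eta$. This is a contradiction, and the lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:propagation}
Let $L$ be irreducible and atomless. If $[0,p]$ is modular for some non-zero $p\in M$, then $L$ is modular.
\end{prop}

\begin{proof}
Let $\theta>0$ be the supremum of the ranks of such $p$. By Lemma \ref{lem:comparison}, $[0,c]$ is modular for every $c\in M$ with $|c|<\theta$. Take $0<\e\le t$ with $t+\e<\min\{\theta,1/2\}$. By Lemma \ref{lem:intervals}(3) there are $a_1,a_2$ of rank $t$ and $b_1,b_2$ of rank $\e$, all of whose joins are modular and have additive ranks. Put $e=a_1+a_2$ and $b=b_1+b_2$. We will show that $[0,e]$ is modular by moving its small intervals into $[0,b]$.

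Let $z\le e$ with $|z|\le\e$. Enlarging the projections of $z$, we find $z_i\le a_i$ of rank $\e$ with $z\le z_1+z_2$. The interval $[0,a_i+b_i]$ is modular, so $z_i$ and $z_i+b_i$ belong to $M$. By Lemmas \ref{lem:irreducible} and \ref{lem:comparison}, $z_i$ and $b_i$ have a common complement $m_i$ in $[0,z_i+b_i]$. The element $m=m_1+m_2$ has rank at most $2\e$, and
\[m+e=b+e,\qquad m+b=m+z_1+z_2=b+z_1+z_2.\]
These joins have ranks $|e|+2\e$ and $|b|+2\e$, so $me=mb=0$. Lemma \ref{lem:basic}(1), applied to $e$ and to $b$, now gives
\[[0,z_1+z_2]\cong[m,m+b]\cong[0,b].\]
As $|b|=2\e<\theta$, it follows that $[0,z]$ is modular. By Lemma \ref{lem:local}, so is $[0,e]$.

Thus $\theta\ge2t$ for all $t<\min\{\theta,1/2\}$, which forces $\theta=1$. Finally, let $x,y\in L$ and take $c\in M$ with $[0,c]$ modular and $|c|\ge1-\delta$. Then
\[|xy|\ge|xc|+|yc|-|xc+yc|\ge\kappa(x,y)-2\delta,\]
and we let $\delta\to0$.
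\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $L$ be an irreducible, atomless, complete metric lattice with selectors. Then exactly one of the following holds:
\begin{enumerate}
\item $L$ is a continuous geometry, and its rank is the dimension function;
\item $M(L)$ is a Boolean sublattice of $L$.
\end{enumerate}
\end{thm}

\begin{proof}
If there is no diamond, then (2) holds by Lemma \ref{lem:no-diamond}. Otherwise $L$ is modular by Lemma \ref{lem:diamond} and Proposition \ref{prop:propagation}. It is also irreducible, complemented, and complete as a lattice. Since $|x+y|$ and $|xy|=\kappa(x,y)$ are continuous, both lattice operations commute with monotone limits. These are von Neumann's axioms. If both alternatives held, $L$ would be an atomless Boolean algebra, which is reducible.
\end{proof}

\section{Partition Lattices of Groupoids}\label{sec:groupoids}

Let $(X,\mu)$ be a standard probability space. By a \emph{groupoid} $\cG$ we mean a standard Borel groupoid with unit space $X$, whose source and range maps are countable-to-one, and which preserves $\mu$ in the following sense. A \emph{bisection} is a Borel set of arrows on which both maps are injective, and we require its source and range to have the same measure. Integrating counting measure on the source fibers gives a measure $\nu$ on $\cG$. We ignore null sets throughout.

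The groupoids with trivial isotropy groups are the countable probability measure preserving (p.m.p.) equivalence relations. We call $\cG$ \emph{ergodic} if its orbit relation is. In this case any two sets of equal measure are the source and range of a bisection. For this and other standard facts, such as the marker lemma, see \cite{KM}.

\begin{defn}
A \emph{partition} of $\cG$ is a pair $x=(Z,\cH)$, where $\cH$ is a Borel subgroupoid containing all units and $Z\subseteq X$ is an $\cH$-invariant Borel set, such that:
\begin{enumerate}
\item $\cH$ contains every arrow of $\cG$ with both ends in $Z$;
\item outside $Z$, the groupoid $\cH$ has finite orbits and trivial isotropy.
\end{enumerate}
We call $Z$ the \emph{root} of $x$, and the $\cH$-orbits outside $Z$ its \emph{blocks}. The \emph{density} of a Borel family of blocks is the measure of a set containing one point from each. Let $\beta(x)$ be the density of all the blocks, and put $|x|:=1-\beta(x)$. We write $Q(\cG)$ for the set of partitions, ordered by inclusion in both coordinates.
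\end{defn}

Meets in $Q(\cG)$ are intersections. The least partition containing a given set of arrows, and a given set of points in its root, is obtained as follows. Form the subgroupoid generated by the arrows, and put into the root each orbit which is infinite, has non-trivial isotropy, or contains one of the given points. In particular $Q(\cG)$ is a lattice. For $A\subseteq X$, let $\hat A$ be the partition with root $A$ and singleton blocks. A \emph{transversal} of $x$ is a Borel set consisting of one point from each block.

If $\cG$ is the full equivalence relation on $n$ points, then $Q(\cG)$ is the lattice $\Pi_n$ of partitions of $\{0,\dots,n\}$, with the root recording the block of $0$. The product of this relation with a finite group gives a Dowling lattice. For equivalence relations the submodularity below is due to Lov\'asz \cite{Lo}.

\begin{prop}\label{prop:Q}
$Q(\cG)$ is a separable complete metric lattice. Each $\hat A$ is modular, and $\hat T$ is a selector for $x$ whenever $T$ is a transversal of $x$.
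\end{prop}

\begin{proof}
Let $x\le y$. Each block of $y$ is a union of blocks of $x$, so there are transversals $T_y\subseteq T_x$. We obtain $y$ from $x$ by adding, for each point of $T_x\setminus T_y$, either that point to the root or the arrow of $y$ from it to $T_y$. Thus $y$ is generated over $x$ by a set $F$ of arrows and a set $A$ of root points with
\begin{equation}\label{eq:generate}
\nu(F)+\mu(A)=|y|-|x|.
\end{equation}
In particular the rank is strictly increasing.

We claim that, conversely, adjoining any $F$ and $A$ to $x$ raises the rank by at most $\nu(F)+\mu(A)$. This is clear for $A$, so let $y$ be generated by $x$ and $F$. Consider the multigraph with edge set $F$ whose vertices are the blocks of $x$ and its root. Mark one vertex in each finite component avoiding the root. By the marker lemma we may also mark a set of density at most $\e$ meeting each infinite component avoiding the root. Assign to each unmarked block the first edge of a shortest path to a marked vertex or the root. Distinct blocks receive distinct edges. A finite component which avoids the root and is not a block of $y$ is not a tree, so it has an unused edge, which we assign to its marked vertex. Hence $\beta(x)\le\nu(F)+\beta(y)+\e$, proving the claim.

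Apply (\ref{eq:generate}) to $xy\le y$ and adjoin the resulting sets to $x$. The claim gives $|x+y|-|x|\le|y|-|xy|$, which is submodularity. It also shows that the partition generated by $(F,A)$ depends continuously on these sets in measure, so $Q(\cG)$ is separable.

Next, $\beta(x)$ is the integral of the function equal to $0$ on the root and to $1/\#C$ on each block $C$. Along a monotone sequence of partitions these functions converge pointwise to the function of the supremum or infimum, so monotone sequences converge. If $\sum_n d(x_n,x_{n+1})<\infty$, then $y_n=\sup_{k\ge n}x_k$ is decreasing and $d(x_n,y_n)\le\sum_{k\ge n}d(x_k,x_{k+1})$. So $(x_n)$ converges, and $Q(\cG)$ is complete.

Finally, if the blocks of $x$ meeting $A$ have density $\alpha$, then $\beta(x+\hat A)=\beta(x)-\alpha$ and $\beta(x\hat A)=\beta(\hat A)+\alpha$. Thus $\hat A$ is modular. For a transversal $T$ we have $x+\hat T=1$ and $x\hat T=0$.
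\end{proof}

The next proof adapts the device of pairing blocks, which is used in \cite[Section 6.1]{CS} to obtain such an estimate for finite partition lattices.

\begin{prop}\label{prop:modular-elements}
Let $\cG$ be ergodic and $X$ atomless. Then $Q(\cG)$ is irreducible and atomless, and its modular elements are exactly the $\hat A$. Moreover, $d(x,M)\le14\psi(x)$ for all $x$, and $\sup_x\psi(x)\ge1/28$.
\end{prop}

\begin{proof}
Let $\gamma$ be the density of the non-singleton blocks of $x$. Moving them into the root shows that $x$ is at distance $\gamma$ from some $\hat A$. We claim that $\gamma\le14\psi(x)$.

Choose distinct points $u_C,u'_C$ in each non-singleton block $C$. By ergodicity we can arrange these blocks in pairs $(C,D)$ and choose an arrow $u_C\to u_D$ for each pair. Let $u'_C\to u'_D$ be the arrow forming a commuting square with it and with two arrows of $x$. These arrows generate a partition $y$ with empty root and blocks of size at most two. We have $|y|=\gamma$ and $|x+y|=|x|+\gamma/2$, so $\kappa(x,y)=\gamma/2$.

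Suppose that $\kappa(x,y)-|z|$, $h(z\mid x)$, and $h(z\mid y)$ are all at most $\delta$. The blocks of $y$ which are not blocks of $y+z$ have density at most $2\delta$, so their union has measure at most $4\delta$. Outside this union $z$ consists of singletons and of two-element blocks of $y$, the latter of some density $\alpha$. Each pair $(C,D)$ carries at most two such blocks, so $\alpha/2\le h(z\mid x)\le\delta$. Thus $|z|\le4\delta+\alpha\le6\delta$ and $\gamma/2\le7\delta$. This proves the claim.

The claim identifies $M$, and a partition into pairs has $\gamma=1/2$. A product decomposition would be given by a set $A$ and its complement. But a non-null bisection between these sets generates a non-zero partition whose meet with both factors is $0$. Finally, $|x\hat A|$ varies continuously from $0$ to $|x|$ as $A$ grows, so there are no atoms.
\end{proof}

\begin{prop}\label{prop:principal}
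If $\cG$ is an equivalence relation, then for all $x,y\in Q(\cG)$
\begin{equation}\label{eq:principal}
d(x,y)\le26\sup_{A\subseteq X}\bigl|h(\hat A\mid x)-h(\hat A\mid y)\bigr|.
\end{equation}
If $\cG$ is ergodic and $X$ is atomless, then the following are equivalent: $\cG$ is an equivalence relation; the inequality (\ref{eq:principal}) holds; distinct elements have distinct sets of selectors.
\end{prop}

\begin{proof}
Recall that $h(\hat A\mid x)$ is the density of the blocks of $x$ meeting $A$. Let $\e$ be the supremum in (\ref{eq:principal}), so that $|\beta(x)-\beta(y)|\le\e$. Call the root and the blocks of $y$ its \emph{parts}. Let $n_x$ be the density of the blocks of $x$ which lie in no single part of $y$, and define $n_y$ symmetrically.

In each of these blocks of $x$ choose two points lying in different parts of $y$. Sort the parts of $y$ into finitely many Borel classes, finely enough to separate nearly all the chosen pairs. A random union of classes then separates nearly half of the pairs on average. For any union $A$ of parts of $y$, the densities of the blocks of $y$ meeting $A$ and $X\setminus A$ add up to $\beta(y)$. For $x$ they add up to $\beta(x)$ plus the density of the blocks meeting both sets. Hence $n_x/2\le3\e$, and likewise $n_y\le6\e$.

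Now let $A$ be the union of those blocks of $x$ which lie in a part of $y$ but are not blocks of $y$. Each block of $y$ meeting $A$ is counted by $n_y$, so $h(\hat A\mid x)\le n_y+\e\le7\e$. Therefore the blocks of $x$ which are not blocks of $y$ have density at most $13\e$, and vice versa. In an equivalence relation a common block of $x$ and $y$ is a block of $x+y$. Since $d(x,y)=\beta(x)+\beta(y)-2\beta(x+y)$, we obtain (\ref{eq:principal}).

In the ergodic atomless case the selectors for $x$ are exactly its transversals $T$, and $h(\hat A\mid x)=\sup_T\mu(A\cap T)$. So (\ref{eq:principal}) implies that selectors determine elements. If $\cG$ has non-trivial isotropy, take a non-null bisection with disjoint source and range and compose it with non-trivial isotropy arrows. The two bisections generate different partitions with the same transversals.
\end{proof}

\section{Coordinatization}\label{sec:coordinates}

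In this section $L$ is separable, irreducible, and atomless, has selectors, and satisfies the second alternative of Theorem \ref{thm:dichotomy}. Then $M$ is a separable, atomless, complete measure algebra. We identify it with the measure algebra of a standard probability space $(X,\mu)$.

\subsection{Matchings}

For disjoint $a,b\in M$, a \emph{matching} $m:a\to b$ is a common complement of $a$ and $b$ in $[0,a+b]$. Thus $|m|=|a|=|b|$. By Lemmas \ref{lem:irreducible} and \ref{lem:comparison}, any two disjoint sets of equal measure admit a matching. We write $m^{-1}$ for $m$ regarded as a matching $b\to a$.

By Lemma \ref{lem:basic}, $\phi_m(c):=(c+m)b$ is an isomorphism $[0,a]\to[0,b]$ which preserves modular elements, and $c+m=\phi_m(c)+m$. On $M$ it is therefore induced by a measure preserving bijection $a\to b$, again denoted by $\phi_m$. For $c\le a$ in $M$, the elements $m(c+\phi_m(c))\le m(c+b)$ both have rank $|c|$. So
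\[m|_c:=m(c+b)\]
is a matching $c\to\phi_m(c)$, which induces the restriction of $\phi_m$. Comparing ranks shows that a countable join of matchings $a_i\to b_i$, with all the sets $a_i,b_i$ pairwise disjoint, is a matching. In particular $m|_{\sum c_i}=\sum m|_{c_i}$.

\begin{lem}\label{lem:unique}
Let $a,b\in M$ be disjoint and let $xb=0$. There is at most one matching below $x$ from $a$ to a subset of $b$.
\end{lem}

\begin{proof}
We have $|x(a+b)|+|b|\le|a+b|$, so any such matching equals $x(a+b)$.
\end{proof}

For matchings $m:a\to b$ and $n:b\to c$ with $a,b,c$ pairwise disjoint, put
\[n\circ m:=(m+n)(a+c).\]

\begin{lem}\label{lem:composition}
The element $n\circ m$ is a matching $a\to c$ which induces $\phi_n\phi_m$. Composition commutes with restriction, and
\[n^{-1}\circ(n\circ m)=m,\qquad(n\circ m)\circ m^{-1}=n.\]
If $p:c\to e$ is a matching and $a,b,c,e$ are pairwise disjoint, then $(p\circ n)\circ m=p\circ(n\circ m)$.
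\end{lem}

\begin{proof}
The element $x=m+n$ has rank at most $2|a|$, and its join with any of $a,b,c$ is $a+b+c$. So $|x|=2|a|$ and $xa=xb=xc=0$. By modularity $|x(a+c)|=|a|$, so $n\circ m$ is a matching. For $a'\le a$ we have
\[\phi_{n\circ m}(a')\le(a'+x)c=(\phi_n\phi_m(a')+x)c=\phi_n\phi_m(a'),\]
and the ranks agree. The remaining identities follow from Lemma \ref{lem:unique}, applied to $x$ or, for associativity, to $m+n+p$, whose meet with $e$ is $0$.
\end{proof}

\begin{lem}\label{lem:countable}
There is a countable family $\cF$ of matchings such that every matching is a countable join of restrictions of members of $\cF$.
\end{lem}

\begin{proof}
Choose $\cF$ dense in the set of triples $(a,b,m)$ with $m:a\to b$ a matching. Let $m:a\to b$ and $m':a'\to b'$ be matchings, and put $x=m+m'$. Then $|xb|\le|x|-|m|\le d(m,m')$. A selector $b_0$ for $xbb'$ in $[0,bb']$ satisfies $xb_0=0$ and $|b_0|\ge|bb'|-d(m,m')$. By Lemma \ref{lem:unique}, $m$ and $m'$ have the same restriction to $\phi_m^{-1}(b_0)\cap\phi_{m'}^{-1}(b_0)$. The measure of this set tends to $|a|$ as $(a',b',m')$ tends to $(a,b,m)$.
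\end{proof}

\subsection{The groupoid of a lattice}

Recovering a group from a partially defined composition of this kind is classical for Dowling geometries \cite{Do,KK}; see \cite{Ya} for a version for polymatroids. Here it has to be done measurably.

For any two matchings there is a largest set on which their restrictions agree. An \emph{edge} from $u$ to $\phi_m(u)$ is a pair $(m,u)$, with $m\in\cF$ and $u$ in its domain, where $(m,u)$ and $(m',u)$ are identified if $u$ lies in the set on which $m$ and $m'$ agree. By Lemma \ref{lem:countable} every matching determines a Borel set of edges, one starting at almost every point of its domain, and is determined by this set.

Edges have inverses. Edges $e:u\to v$ and $f:v\to w$ with $u\ne w$ have a product $fe$, defined by restricting representing matchings so that the three sets involved are disjoint. Only countably many matchings and sets are needed for these definitions. So after discarding an invariant null set they are unambiguous, and Lemma \ref{lem:composition} gives
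\begin{equation}\label{eq:edges}
f^{-1}(fe)=e,\qquad(fe)e^{-1}=f,\qquad(gf)e=g(fe)
\end{equation}
along every path with distinct vertices. Being equal or joined by an edge is a countable p.m.p.\ equivalence relation. It is ergodic, since disjoint sets of equal measure admit matchings. We may therefore assume that all of its classes are infinite.

\begin{lem}\label{lem:groupoid}
There is an ergodic groupoid $\cG_L$ on $X$ whose arrows with distinct ends are exactly the edges, with the given products and inverses.
\end{lem}

\begin{proof}
Let $E_u$ be the set of edges ending at $u$. An edge $e:u\to v$ gives a map $g\mapsto eg$ from $E_u$ to $E_v$, defined unless $g$ starts at $v$. Let $\lambda_e$ be its germ, two partial maps being identified if they agree on all edges starting outside some finite set. By (\ref{eq:edges}), $\lambda_{e^{-1}}=\lambda_e^{-1}$, and $\lambda_f\lambda_e=\lambda_{fe}$ whenever $fe$ is defined. Since the classes are infinite and $(eg)g^{-1}=e$, the map $e\mapsto\lambda_e$ is injective. Let $\cG_L$ be the groupoid generated by these germs.

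Let $\gamma=\lambda_{e_k}\cdots\lambda_{e_1}$ go from $u$ to $v$. Choose an edge $g$ ending at $u$ and starting outside this path. Inductively $\gamma\lambda_g=\lambda_{g'}$ for the edge $g'=e_k(\cdots(e_1g)\cdots)$. If $u\ne v$, it follows that $\gamma=\lambda_{g'g^{-1}}$ is an edge. The same computation shows that equality of two products can be tested on a single edge $g$, so it is a Borel condition. Representing each arrow by its source and the first word in $\cF\cup\cF^{-1}$ which produces it makes $\cG_L$ a standard Borel groupoid.
\end{proof}

Each bisection $F$ of $\cG_L$ with disjoint source and range is, piecewise, the edge set of a restriction of a member of $\cF$. So it is the edge set of a unique matching $m_F$. For $q=(Z,\cH)\in Q(\cG_L)$ define
\[\Phi(q):=Z+\sum\{m_F: F\subseteq\cH\text{ a bisection with disjoint source and range}\}.\]

\begin{prop}\label{prop:Phi}
The map $\Phi:Q(\cG_L)\to L$ is an isomorphism.
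\end{prop}

\begin{proof}
Clearly $\Phi$ preserves order. We check the remaining properties in turn.

\emph{$\Phi$ preserves rank.} Let $T$ be a transversal of $q=(Z,\cH)$. Divide the arrows of $\cH$ from $X\setminus(Z\cup T)$ to $T$ into countably many bisections $F_i$. Their sources partition $X\setminus(Z\cup T)$. Every bisection occurring in the definition of $\Phi(q)$ splits into countably many pieces, each of which lies over $Z$ or is contained in some $F_i$, $F_i^{-1}$, or $F_j^{-1}F_i$. Since $n\circ m\le m+n$, we get
\begin{equation}\label{eq:stars}
\Phi(q)=Z+\sum_i m_{F_i}.
\end{equation}
Hence $|\Phi(q)|\le1-\mu(T)$ and $\Phi(q)+T=1$. It follows that $|\Phi(q)|=|q|$ and $\Phi(q)T=0$.

\emph{$\Phi$ reflects order.} Let $x=\Phi(q)$ with $q=(Z,\cH)$. A partition is generated by its root and its edges. So it is enough to show that every $c\in M$ below $x$ lies in $Z$, and that the edges of every matching below $x$ lie in $\cH$.

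If $c\not\le Z$, then a non-null part of $c$ lies in $T$ or is carried into $T$ by some $m_{F_i}\le x$. In either case $xT\ne0$, a contradiction. Now let $m:a\to b$ be a matching below $x$. By what we just proved, $\phi_m$ and its inverse send points of $Z$ to $Z$. Edges over $Z$ belong to $\cH$, so we may assume that $a$ and $b$ avoid $Z$. Splitting $m$, we may also assume that $b$ meets each block at most once, and then choose the transversal $T$ to contain $b$. As $m|_{aT}\le xT=0$, the set $a$ avoids $T$. By Lemma \ref{lem:unique}, $m$ agrees with each $m_{F_i}$ on their common domain. Thus its edges lie in $\cH$.

\emph{$\Phi$ is surjective.} Let $x\in L$, let $T$ be a selector for $x$, and let $Z$ be the largest element of $M$ below $x$. Let $c\le X\setminus(Z\cup T)$ be non-zero. Since $c\not\le x$, a selector $c'$ for $xc$ in $[0,c]$ is non-zero, and $xc'=0$. By Lemma \ref{lem:basic}, the element $b=(x+c')T$ is modular, $|b|=|c'|$, and $x+b=x+c'$. Therefore $x(c'+b)$ has rank $|c'|$ and is a matching $c'\to b$.

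By exhaustion, $X\setminus(Z\cup T)$ is partitioned into the domains of countably many matchings $m_i\le x$ with ranges in $T$. The resulting map to $T$ is piecewise measure preserving, so the sizes of its fibers have finite integral. Hence the edges of the $m_i$ form finite stars centered in $T$. Together with the root $Z$ they generate a partition $q$ with transversal $T$. By (\ref{eq:stars}) we have $\Phi(q)\le x$, and both sides have rank $1-\mu(T)$.
\end{proof}

\begin{thm}\label{thm:coordinates}
A separable complete metric lattice is irreducible, atomless, and has selectors if and only if it is an atomless continuous geometry or is isomorphic to $Q(\cG)$ for an ergodic groupoid $\cG$ on an atomless space. The two cases are exclusive. For two such groupoids, $Q(\cG)\cong Q(\cG')$ if and only if $\cG$ and $\cG'$ are isomorphic as measured groupoids.
\end{thm}

\begin{proof}
The first two assertions combine Theorem \ref{thm:dichotomy} with Propositions \ref{prop:Q}, \ref{prop:modular-elements}, and \ref{prop:Phi}. Up to null sets the construction of $\cG_L$ depends only on $L$, so it remains to show that $\cG_L\cong\cG$ when $L=Q(\cG)$.

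By Proposition \ref{prop:modular-elements}, $M$ is the measure algebra of $X$. A matching $\hat A\to\hat B$ has empty root, and its non-singleton blocks lie in $A\cup B$ and meet each of $A,B$ at most once. As its rank is $\mu(A)=\mu(B)$, it is generated by a bisection from $A$ to $B$. Conversely every such bisection generates a matching, and composition of matchings is multiplication of bisections. So the edges of $L$ are the arrows of $\cG$ with distinct ends. These generate $\cG$, and sending an arrow to the germ of left multiplication by it is an isomorphism $\cG\to\cG_L$.
\end{proof}

We write $\Pi_\infty$ for Bj\"orner's continuous partition lattice.

\begin{cor}\label{cor:OE}
Let $L$ be a separable, irreducible, atomless, complete metric lattice. The following are equivalent:
\begin{enumerate}
\item $M(L)$ is a Boolean sublattice, $L$ has selectors, and distinct elements have distinct sets of selectors;
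\item $L\cong Q(\cR)$ for an ergodic countable p.m.p.\ equivalence relation $\cR$.
\end{enumerate}
The relation $\cR$ is unique up to orbit equivalence, and $L\cong\Pi_\infty$ if and only if $\cR$ is amenable.
\end{cor}

\begin{proof}
All but the last assertion follows from Theorem \ref{thm:coordinates} and Proposition \ref{prop:principal}. Let $\cR_0$ be the relation of having rational difference on $(0,1]$. As in Haiman's realization \cite{Ha}, we embed $\Pi_n$ in $Q(\cR_0)$ by replacing $j\ge1$ with the interval $((j-1)/n,j/n]$. The intervals in the block of $0$ form the root, and those in any other block are identified by translations. These embeddings are compatible with Bj\"orner's maps $\Pi_n\to\Pi_{kn}$, described in \cite[Section 6.4]{CS}. Their images have dense union, since generating sets $(F,A)$ can be approximated in measure using rational intervals. So $\Pi_\infty\cong Q(\cR_0)$. By the theorems of Dye \cite{Dye} and Connes, Feldman, and Weiss \cite{CFW}, $\cR_0$ is the unique amenable ergodic p.m.p.\ relation on an atomless space.
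\end{proof}

\section{Model Theoretic Consequences}\label{sec:model}

We work in the language $\{+,0,1\}$ of \cite{CS}, relative to the finite theory given there for complete metric lattices with $d=d'$. For continuous logic we refer to \cite{BBHU}.

\subsection{Axioms for continuous partition lattices}

Consider the sentence
\begin{equation}\tag{A1}
\sup_x\inf_y\max\{\psi(y),\ d(x,y)\dminus14\psi(x)\}.
\end{equation}
Applying it repeatedly with summable errors shows that it vanishes exactly when $d(x,M)\le14\psi(x)$ for all $x$. In that case $\inf_{a\in M}\chi(a)=\inf_a(\chi(a)+14k\psi(a))$ for every $k$-Lipschitz formula $\chi$, so quantifiers over $M$ abbreviate ordinary formulas. Put $\eta(x,a):=1-|x+a|+\kappa(x,a)$. For modular $a$ this vanishes exactly when $a$ is a selector for $x$. The remaining axioms are
\begin{gather}
\sup_x\sup_{a\in M}\inf_{b\in M}\max\{\eta(x,b),\ d(a,b)\dminus\eta(x,a)\},\tag{A2}\\
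\sup_{a,b\in M}\inf_m\bigl(\min\{|a|,|b|\}\dminus\kappa(a,b\mid m)\bigr),\tag{A3}\\
\sup_x\inf_{a\in M}\bigl|2\kappa(x,a)-|x|\bigr|,\tag{A4}\\
\tfrac1{28}\dminus\sup_x\psi(x),\tag{A5}\\
\sup_{x,y}\Bigl(d(x,y)\dminus26\sup_{a\in M}|h(a\mid x)-h(a\mid y)|\Bigr).\tag{A6}
\end{gather}
We call a model of (A1)--(A6) a \emph{continuous partition lattice}.

\begin{thm}\label{thm:axioms}
The models of {\rm(A1)--(A4)} are exactly the irreducible, atomless, complete metric lattices with selectors. The separable continuous partition lattices are exactly the lattices $Q(\cR)$, for $\cR$ an ergodic countable p.m.p.\ equivalence relation on an atomless space. Every infinite pseudofinite partition lattice is a continuous partition lattice.
\end{thm}

\begin{proof}
First read (A2)--(A4) with quantifiers ranging over the actual set $M$. Iterating (A2) produces a Cauchy sequence converging to a selector for $x$. Axiom (A3) rules out product decompositions, by the remarks before Lemma \ref{lem:irreducible}. Axiom (A4) gives elements $xa$ of rank close to $|x|/2$, so it rules out atoms.

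Conversely, let $L$ be irreducible and atomless with selectors. By Theorem \ref{thm:dichotomy}, $M$ is a sublattice. Given $x\in L$ and $a\in M$, let $a'$ be a selector for $xa$ in $[0,a]$ and $s$ a selector for $x+a$. Then $b=a'+s$ is modular, $x+b=1$, and $|b|\le1-|x|$. So $b$ is a selector for $x$, and $d(a,b)\le|xa|+|s|=\eta(x,a)$. This gives (A2). Lemma \ref{lem:comparison} gives (A3). For (A4), take a selector for an element of rank $|x|/2$ below $x$.

If $L$ is separable, then (A1) holds by Theorem \ref{thm:coordinates} and Proposition \ref{prop:modular-elements}. In general, expand $L$ by the predicate $d(\cdot,M)$ and take a separable elementary substructure $L_0$. In $L_0$ this predicate is still the distance to its zero set \cite[Section 9]{BBHU}, which is the zero set $M(L_0)$ of $\psi$. By the first paragraph $L_0$ is irreducible and atomless with selectors. So (A1) holds in $L_0$, and hence in $L$.

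The second assertion now follows from Theorem \ref{thm:coordinates} and Propositions \ref{prop:modular-elements} and \ref{prop:principal}.

An infinite pseudofinite partition lattice embeds elementarily in an ultraproduct $P=\prod_{\mathcal U}\Pi_n$ with $n\to\infty$ along $\mathcal U$. By \cite[Section 6.1]{CS}, the modular elements of $P$ are exactly the classes of sequences $(\hat A_n)$ with $A_n\subseteq\{1,\dots,n\}$. Transversals give selectors, and $P$ is clearly atomless. It is irreducible, since we can pair off a positive proportion of the points between any two complementary sets of positive density. So $P$ satisfies (A1)--(A4), and it is not modular. A separable elementary substructure is therefore some $Q(\cG)$, which gives (A5). Finally, (A6) follows from (\ref{eq:principal}) for the lattices $\Pi_n$.
\end{proof}

\subsection{The embedding problem}

An \emph{invariant random subgroup} of a countable group is a conjugation invariant probability measure on its subgroups. Each one is the distribution of the stabilizer of a random point in some p.m.p.\ action \cite{AGV}. Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV} proved that some finitely generated free group has an invariant random subgroup which is not a weak$^*$ limit of those arising from actions on finite sets with uniform measure. To use this we must deal with the fact that embeddings of metric lattices are only required to preserve joins and ranks.

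\begin{thm}\label{thm:embedding}
There is a separable continuous partition lattice which embeds into no pseudofinite partition lattice. Equivalently, it violates a universal sentence of $T_{FPL}$.
\end{thm}

\begin{proof}
Realize an invariant random subgroup as above by an action of a free group $\Lambda$ on a space $Y$, which we may take to be atomless. Let $X=Y\times\{1,2,3\}$. Let $\cR$ be an ergodic p.m.p.\ relation on $X$ containing all pairs $((y,i),(gy,j))$ with $g\in\Lambda$, obtained by adjoining an ergodic transformation. For $i<j$, let $g_{ij}\in Q(\cR)$ be the matching given by $(y,i)\mapsto(gy,j)$. Suppose that $\iota$ embeds $Q(\cR)$ in $P=\prod_{\mathcal U}\Pi_n$. We argue with representing sequences of partitions, and $o(n)$ refers to the limit along $\mathcal U$. Two partitions at distance $o(1)$ have all but $o(n)$ of their blocks in common.

We first show that $\iota$ preserves modular elements. Since $M(P)$ is closed under joins, it suffices to treat $a\in M$ with $|a|\le1/2$. Cut $a$ into $N$ equal parts $a_j$, choose $b\in M$ disjoint from $a$ with $|b|=|a|/N$, and choose matchings $m_j:a_j\to b$. Let $S\subseteq\{1,\dots,n\}$ consist of the root and the non-singleton blocks of $\iota(b)$, so that $|\hat S|\le2|b|$ in $P$. As $\iota(a_j)+\iota(b)=\iota(m_j)+\iota(b)$, all but $o(n)$ of the blocks of $\iota(a_j)$ avoiding $S$ are also blocks of $\iota(m_j)$. As $\kappa(a_j,m_j)=0$, only $o(n)$ of these are non-singletons. Hence each $\iota(a_j)+\hat S$ is modular, and so is $\iota(a)+\hat S$. Thus $d(\iota(a),M(P))\le1/N$ for every $N$.

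It follows that $\iota$ restricts to a measure preserving embedding of Boolean algebras. Write $\tilde a\subseteq\{1,\dots,n\}$ for the sets representing $\iota(a)$. Let $m:a\to b$ be a matching. Since $m\le a+b$ and $\kappa(m,a)=\kappa(m,b)=0$, after isolating $o(n)$ points we may assume that $\iota(m)$ has empty root and that its non-singleton blocks are pairs meeting both $\tilde a$ and $\tilde b$. Its rank then shows that it defines a bijection $\tilde m:\tilde a\to\tilde b$, up to $o(n)$ points. Comparing blocks, we obtain the following, again up to $o(n)$ points:
\begin{itemize}
\item $c+m=\phi_m(c)+m$ implies that $\tilde m$ carries $\tilde c$ to $\widetilde{\phi_m(c)}$;
\item $m|_c\le m$ implies that $\widetilde{m|_c}$ is the restriction of $\tilde m$ to $\tilde c$;
\item $m'\circ m\le m+m'$ implies that $\widetilde{m'\circ m}=\tilde m'\tilde m$.
\end{itemize}

Use the bijections $\tilde e_{12}$ and $\tilde e_{23}$, where $e\in\Lambda$ is the identity, to identify the three sets representing the $Y\times\{i\}$. Since $(g'g)_{13}=g'_{23}\circ g_{12}$, the three maps $\tilde g_{ij}$ become a single permutation $\tilde g$, and $g\mapsto\tilde g$ is multiplicative up to $o(n)$ points. As $\Lambda$ is free, we may assume that these are actions on finite sets.

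Up to $o(n)$ points, $\tilde g$ is the identity on $\widetilde{\Fix(g)}$ and carries $\tilde c$ to $\widetilde{gc}$ for each Borel $c\subseteq Y$. The complement of $\Fix(g)$ is a union of three Borel sets, each disjoint from its image under $g$. Hence $\Fix(\tilde g)=\widetilde{\Fix(g)}$ up to $o(n)$ points. So for every finite subset of $\Lambda$, the proportion of points which it fixes converges to the measure of its fixed set in $Y$. Our invariant random subgroup is therefore a limit of those of finite actions, a contradiction.
\end{proof}

\section{Further Questions}

By Theorem \ref{thm:axioms}, every separable infinite model of $T_{FPL}$ is $Q(\cR)$ for a unique ergodic relation $\cR$. We have not determined which relations occur.

\begin{question}
Is there an ergodic theoretic description of the relations $\cR$ with $Q(\cR)\models T_{FPL}$?
\end{question}

Irreducibility cannot be dropped from Theorem \ref{thm:dichotomy}. The lattice of measurable functions from $[0,1]$ to $\Pi_3$ is atomless and has selectors, but its modular elements are not closed under joins.

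\begin{question}
Is every separable complete metric lattice with selectors a direct integral of irreducible ones?
\end{question}

Finally, von Neumann derived the dimension function from his lattice axioms, whereas we have assumed a rank function from the start.

\begin{question}
Is there a version of Theorem \ref{thm:dichotomy} whose hypotheses are purely order theoretic?
\end{question}

\end{document}
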